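# The Optimal Rate of Functional-Repair Codes with Locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $n$ storage nodes, each holding $\alpha$ symbols, has repair locality $r$ if a failed node is replaced by downloading $\beta$ symbols from each of $r$ others. We allow the repair to be functional and the choice of helpers to depend on all past failures. The largest possible rate was previously known when $\alpha=\beta$, when $\alpha=r\beta$ and when $r=2$. In this paper, we show that for all parameters the file size is at most $\frac{n}{r+1}\sum_{j=0}^{r}\min\{\alpha,j\beta\}$. This proves a conjecture of Hollmann and determines the tradeoff between rate, repair bandwidth and locality. The bound is always within an additive constant, independent of $n$, of the optimum. For $\alpha<r\beta$, it is attained if and only if $r+1$ divides $n$. We also construct codes of length $r+2$, for every odd $r\ge3$, that store more than any code with fixed helper sets.

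## I. Introduction

The cost of keeping a file alive in a distributed storage network has three main components: the storage used, the amount of data downloaded when a failed node is replaced, and the number of helper nodes contacted. Regenerating codes trade the first of these against the second, while codes with locality trade the first against the third. This paper determines how the three are related when the system is free to choose both the helpers and the contents of the replacement node.

### A. Regenerating Codes

In an $(n,k,d)$ regenerating code [1], every node stores $\alpha$ symbols and any $k$ nodes determine the file. A replacement node downloads $\beta$ symbols from each member of an *arbitrary* set of $d$ survivors. Repair is called exact if the lost contents are restored, and functional if the new contents need only keep the system operating. The file size $B$ obeys the cut-set bound

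$$B\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.\tag{1}$$

We will use the following existence result.

**Fact 1 (Wu [2]).** Let $k\le d\le n-1$ and $\alpha,\beta$ be positive integers. Over every sufficiently large finite field, there is a linear functional-repair code that meets (1) with equality and supports an unbounded number of repairs.

### B. Codes with Locality

In a code with locality $r$ [3], [4], each node is repaired exactly from one *designated* set of $r$ helpers. The rate of such a code is at most $r/(r+1)$. To reduce the download as well, regenerating codes are used as local codes in [5], [6]. Under suitable divisibility conditions, it is shown in [3], [5] that the local codes of a distance-optimal code have disjoint supports.

### C. Functional Repair with Chosen Helpers

The proof of (1) selects the helpers adversarially, and it was asked in [1] whether more can be stored when the replacement node selects them. Hollmann [7], [8] formulated this question as a game. One player repeatedly destroys a node. The other, knowing the entire past, creates a replacement and connects it to $r$ survivors. He proved that the rate $R=B/(n\alpha)$ satisfies

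- $R\le r/(r+1)$ when $\alpha=\beta$,
- $R\le 1/2$ when $\alpha=r\beta$, and
- $R\le(\alpha+\beta)/(3\alpha)$ when $r=2$.

These are the rates of regenerating codes with $n=r+1$ and $k=d=r$. He conjectured that such codes are also optimal at the intermediate points; see Hollmann and Poh [9, Sec. IV], where the codes are constructed explicitly.

**Conjecture (Hollmann).** If $\alpha=s\beta$ for an integer $1\le s\le r$, then every functional-repair code with locality $r$, of any length, has

$$R\le\frac{2r-s+1}{2(r+1)}.\tag{2}$$

*Other work on helper selection.* Ahmad and Wang [10] characterize the triples $(n,k,d)$ for which some choice of helpers improves upon (1), and find optimal schemes for certain parameters. They call a scheme *stationary* if every node has a fixed helper set, and *dynamic* if the set may depend on the past. In [11], they show that dynamic schemes can outperform stationary ones when some survivors are temporarily unavailable.

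Section II summarizes our results, and Section III describes the model. The upper bound and the condition for equality appear in Section IV, and the constructions in Section V. The proof of the condition for equality is given in the Appendix.

## II. Overview of Results

### A. Results in Summary

Throughout the paper, we set

$$w(j)=\min\{\alpha,j\beta\},\qquad c=\frac1{r+1}\sum_{j=0}^{r}w(j),$$

and write $C=C(n,r,\alpha,\beta)$ for the largest file size.

- *Upper Bound.* We prove that $C\le nc$, for linear and nonlinear codes alike. This contains (2) and the three cases listed above. The bound continues to hold if helpers send unequal amounts, or if failures are random and a probability of error is allowed.
- *Optimal Rate.* The bound is tight up to $(r+1)\alpha/4$ symbols for every $n$. The optimal rate at locality $r$ is therefore $c/\alpha$, both as a maximum over $n$ and as a limit.
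- *Structure of Optimal Codes.* If $\alpha<r\beta$, then a scheme that meets the bound can be driven into a state consisting of disjoint repair groups of size $r+1$. Hence equality holds exactly when $(r+1)\mid n$.
- *Dynamic Helper Selection.* For odd $r\ge3$, we give an optimal code that no stationary scheme can match. To our knowledge, this is the first such separation that does not rely on unavailable nodes.

**Table I. File sizes determined in the paper**

| Result | Parameters | Conclusion |
|---|---|---|
| Theorems 4.1, 5.2 | all | $nc-(r+1)\alpha/4\le C\le nc$ |
| Theorems 4.4, 5.2 | $\alpha<r\beta$ | $C=nc$ if and only if $(r+1)\mid n$ |
| Theorem 5.4 | $n=r+2$, $r\ge3$, $\alpha=2\beta$ | $C=2r\beta$; for odd $r$, stationary schemes store at most $(2r-1)\beta$ |
| Corollary 5.5 | $r=3$, $\alpha/\beta=1,2,3$ | $C/\beta=\lfloor 3n/4\rfloor,\ \lfloor 5n/4\rfloor,\ \lfloor 3n/2\rfloor$, respectively |

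We do not determine the additive constant for general $n$ and $r$, and we do not treat cooperative repair.

### B. Performance Comparison

Since $C$ is nondecreasing in $\alpha$ and in $\beta$, the two extreme cases in [7], [8] imply that $R\le\min\{r/(r+1),\,r/(2s)\}$ when $\alpha=s\beta$. Table II compares this with the optimal rate.

**Table II. Rates at locality $r=10$**

| $s$ | 1 | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|---|
| Bound implied by [7], [8] | 0.909 | 0.909 | 0.909 | 0.833 | 0.625 | 0.500 |
| Optimal rate | 0.909 | 0.864 | 0.773 | 0.682 | 0.591 | 0.500 |

## III. Repair Schemes

Let $n,r,\alpha,\beta$ be positive integers with $n\ge r+1$. The nodes are indexed by $[n]$, and a replacement takes the index of the node that it replaces. A *history* is a finite sequence $h$ of elements of $[n]$, listing the failures so far. We write $hx$ for $h$ followed by the failure of $x$.

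**Definition 1.** A *scheme* of file size $B$ over an alphabet of size $q\ge2$ consists of the following.

1. An encoder maps each of $q^B$ files to initial contents of $\alpha$ symbols per node.
2. A *helper rule* assigns to each history $h$ and node $x$ a set $H(h,x)\subseteq[n]\setminus\{x\}$ of size $r$.
3. When $x$ fails after $h$, each node of $H(h,x)$ sends $\beta$ symbols computed from its contents. The new contents of $x$ are $\alpha$ symbols computed from these messages. No other node changes.
4. After every history, a decoder recovers the file from the contents of the $n$ nodes.

All of the maps may be nonlinear and may depend on the history. The supremum of $B$ over all alphabets and schemes is $C(n,r,\alpha,\beta)$. The scheme is *stationary* if $H(h,x)$ does not depend on $h$.

**Remark 1.** A scheme may ignore some of its helpers. Since the file survives every failure, any $n-1$ nodes determine it. The model is thus the case $k=n-1$, $d=r$ of dynamic helper selection in [10].

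**Remark 2.** If $\beta>\alpha$, a helper may as well send its entire contents. If $\alpha>r\beta$, then once every node has failed, the contents of each node are determined by $r\beta$ symbols. Hence reducing $\beta$ to $\alpha$ in the first case, or $\alpha$ to $r\beta$ in the second, changes neither $C$ nor $c$. We assume from now on that $\beta\le\alpha\le r\beta$, so that $w(1)=\beta$ and $w(r)=\alpha$.

**Definition 2.** After a history $h$, a node $u$ is a *live helper* of $v$, written $u\to v$, if $u$ was a helper in the most recent repair of $v$ and has not failed since. A node that has never failed has no live helpers. We set

$$\delta_h(v)=r-|\{u:u\to v\}|,\qquad \Phi(h)=\sum_{v\in[n]}w(\delta_h(v)).$$

The integer $\Phi(h)$ depends on the scheme only through its helper rule. It is the capacity of a cut in the information flow graph of [1], and the next lemma is the corresponding cut-set bound.

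**Lemma 3.1.** For a fixed history $h$, the joint contents of the $n$ nodes take at most $q^{\Phi(h)}$ values as the file varies. Consequently $B\le\Phi(h)$.

*Proof.* List first the nodes that have never failed, and then the others in the order of their most recent repairs. It suffices to show that, given the contents of the earlier nodes, the contents of $v$ take at most $q^{w(\delta_h(v))}$ values.

They always take at most $q^\alpha=q^{w(r)}$ values, which settles the nodes that have never failed. For any other $v$, each live helper precedes $v$ in the list and still holds what it held when $v$ was repaired. Its message to $v$ is therefore determined. The remaining $\delta_h(v)$ messages take at most $q^{\beta\delta_h(v)}$ values. ∎

## IV. Upper Bound on File Size and Structure of Optimal Codes

### A. Upper Bound on File Size

**Theorem 4.1.** For all $n,r,\alpha,\beta$,

$$C(n,r,\alpha,\beta)\ \le\ nc\ =\ \frac{n}{r+1}\sum_{j=0}^{r}\min\{\alpha,j\beta\}.\tag{3}$$

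In particular, Hollmann's conjecture holds.

For a stationary scheme, one can fail every node once, in a random order. Each $\delta_h(v)$ is then uniform on $\{0,\dots,r\}$. This is the familiar random-ordering argument, used for codes with locality in [12]. It breaks down for a dynamic scheme, which can select helpers that are yet to fail and so make almost every $\delta_h(v)$ equal to $r$.

We instead draw the failures independently, so that the past reveals nothing about which helpers will fail first. Independent uniform failures were used by Luby [13] to bound the repair traffic of general repair algorithms, in a model without a locality constraint.

**Lemma 4.2.** Fix a helper rule and a history $h$, and let $X_1,X_2,\dots$ be independent and uniform on $[n]$. Then

$$\mathbb E\,\Phi(hX_1\cdots X_T)\ \le\ nc+n\alpha\left(1-\tfrac1n\right)^T.\tag{4}$$

*Proof.* Consider a node $x$ and an $r$-set $H$ that does not contain $x$. Let $p_t(j)$ be the probability that $t$ independent uniform draws miss $x$ and hit exactly $j$ distinct elements of $H$. By symmetry, $p_t(j)$ does not depend on $x$ or $H$. We claim that

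$$\sum_{t\ge0}p_t(j)=\frac{n}{r+1},\qquad 0\le j\le r.\tag{5}$$

The sum is the expected time spent in the state in which $x$ has not been drawn and exactly $j$ elements of $H$ have been. The elements of $H\cup\{x\}$ make their first appearances in a uniformly random order. The state is reached precisely when $x$ is not among the first $j$ of them, which has probability $(r+1-j)/(r+1)$. The state is left as soon as one of the other $r+1-j$ elements is drawn, so its expected duration, once reached, is $n/(r+1-j)$. The product of these two numbers gives (5).

Now consider the repair at step $\tau$, where $1\le\tau\le T$. The failed node and its helper set are determined by $h,X_1,\dots,X_\tau$, and so are independent of the later draws. Hence, with probability $p_{T-\tau}(j)$, the replacement survives through step $T$ and has by then lost exactly $j$ helpers.

At the end, every node either is such a surviving replacement or has not been drawn at all. A node of the second kind contributes at most $\alpha$ to $\Phi$. Therefore

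$$\mathbb E\,\Phi(hX_1\cdots X_T)\le\sum_{j=0}^r w(j)\sum_{\tau=1}^{T}p_{T-\tau}(j)+n\alpha\left(1-\tfrac1n\right)^T,$$

and (4) follows from (5). ∎

*Proof of Theorem 4.1.* By Lemma 3.1, $B$ is at most the left side of (4). Letting $T\to\infty$ gives (3). If $\alpha=s\beta$, then $\sum_{j=0}^rw(j)=\beta\left(rs-\binom s2\right)=\alpha(2r-s+1)/2$, which gives (2). ∎

**Remark 3 (Unequal downloads).** The bound also holds if the $r$ helpers send unequal, history-dependent amounts whose total is at most $r\beta$. In Lemma 3.1, a repaired node then contributes the minimum of $\alpha$ and the amount sent by its lost helpers. Given that the node survives and exactly $j$ helpers are lost, these form a uniformly random $j$-subset of the helpers. Their expected total is at most $j\beta$. By concavity, the expected contribution is at most $w(j)$, and the proof of Lemma 4.2 applies.

The same limit holds for random failures, even if decoding errors are tolerated.

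**Corollary 4.3.** Suppose that the decoder in Definition 1 is allowed to err. Let the file be uniformly distributed, and let the failures be uniform and independent of each other and of the file. Then the probability $P_T$ of correct decoding after $T$ failures satisfies

$$\limsup_{T\to\infty}P_T\le q^{\,nc-B}.$$

*Proof.* Both $\Phi(h)$ and $(r+1)nc$ are integers, so

$$\Phi(h)\ne nc\quad\Longrightarrow\quad|\Phi(h)-nc|\ge\frac1{r+1}.\tag{6}$$

Choose $T_0$ with $n\alpha(1-1/n)^{T_0}<1/(r+1)$. By (4) and (6), every history has an extension by $T_0$ failures at which $\Phi\le nc$. Each successive block of $T_0$ failures follows such an extension with conditional probability at least $n^{-T_0}$. Thus, with probability tending to one, some prefix of $X_1\cdots X_T$ has $\Phi\le nc$.

For such a failure sequence, the final contents are a function of the contents after that prefix. By the first assertion of Lemma 3.1, at most $q^{nc}$ files are decoded correctly. ∎

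### B. Structure of Optimal Codes

When $\alpha=r\beta$, the bound is met on any $r$-regular graph by storing $\beta$ independent symbols at the two ends of each edge, as in [14]. At every other point of the tradeoff, equality forces the nodes to split into complete repair groups, however the helpers are chosen.

**Theorem 4.4.** Let $\alpha<r\beta$, and suppose that a helper rule satisfies $\Phi(h)\ge nc$ for every history $h$. Then there are a history $h$ and a partition of $[n]$ into sets of size $r+1$ such that $H(h,x)\cup\{x\}$ is the part containing $x$, for every $x$.

Consequently, if $(r+1)\nmid n$, then $C\le nc-\frac1{r+1}$.

*Proof.* See the Appendix. ∎

## V. Constructions of Optimal Codes

### A. Disjoint Local Regenerating Codes

The first construction uses regenerating codes as local codes, as in [5], [6], [7].

**Construction 5.1.** Write $n=m(r+1)+e$ with $0\le e\le r$. Split the nodes into $m$ groups of size $r+1$ and one group of size $e$. On each group of size $g\ge2$, store a separate part of the file, using the code of Fact 1 with parameters $(g,g-1,g-1)$ over a common field. This part has size $\sum_{j=0}^{g-1}w(j)$. A group of size one stores nothing.

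**Theorem 5.2.** We have $C\ge nc-(r+1)\alpha/4$ for every $n$, and $C=nc$ when $(r+1)\mid n$. Hence

$$\max_{n}\frac{C}{n\alpha}=\lim_{n\to\infty}\frac{C}{n\alpha}=\frac1{r+1}\sum_{j=0}^{r}\min\left\{1,\frac{j\beta}{\alpha}\right\}.\tag{7}$$

*Proof.* Each full group stores $(r+1)c$ symbols, which settles the case $e=0$. For $e>0$, let $\mu_1$ and $\mu_2$ be the averages of $w(j)$ over $0\le j<e$ and over $e\le j\le r$. The file size falls short of $nc$ by

$$e(c-\mu_1)=\frac{e(r+1-e)}{r+1}(\mu_2-\mu_1)\le\frac{(r+1)\alpha}{4}.$$

The remaining claims follow from Theorem 4.1. ∎

**Remark 4.** The limit in (7) is unchanged if every set of $n-t$ nodes must determine the file, where $t=o(n)$. This follows by Gabidulin precoding, as in [6]. Suppose that Construction 5.1 has file size $B$ over $\mathbb F_q$, and run it on symbols from $\mathbb F_{q^B}$. Take as its input the values, on an $\mathbb F_q$-basis, of a linearized polynomial of $q$-degree less than $B-t\alpha$. At all times, any $n-t$ nodes hold values of this polynomial at $B-t\alpha$ or more $\mathbb F_q$-independent points, and these determine it.

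### B. Codes with Dynamic Helper Selection

Construction 5.1 is stationary, so dynamic selection does not improve the optimal rate. We now show that it can improve the file size at a given length.

**Construction 5.3.** Let $r\ge3$, $n=r+2$, $\alpha=2$ and $\beta=1$, and let $q\ge r-1$ be a prime power. A state of the code is a list of matrices $P_1,\dots,P_n\in\mathbb F_q^{4\times2}$. In this state, the files correspond bijectively to the node contents $\mathbf y_1,\dots,\mathbf y_n\in\mathbb F_q^2$ that satisfy $\sum_iP_i\mathbf y_i=0$. We maintain two properties.

- **(P1)** $\operatorname{rank}[P_i\ P_j]\ge3$ for all $i\ne j$.
- **(P2)** The nodes are split into two classes, each of size at least two, and $[P_i\ P_j]$ is invertible whenever $i\ne j$ lie in the same class.

*Initial state.* The one-dimensional subspaces of $\mathbb F_{q^2}^2$ give $q^2+1\ge r+2$ pairwise complementary planes in $\mathbb F_q^4$. Let the columns of the $P_i$ be bases of $n$ of these planes, and choose the classes arbitrarily.

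*Repair.* When $x$ fails, choose another node $z$ in its class, and take $H=[n]\setminus\{x,z\}$ as the helper set. After multiplying every $P_i$ on the left by $[P_x\ P_z]^{-1}$, we may write, in $2\times2$ blocks,

$$P_x=\begin{bmatrix}I\\0\end{bmatrix},\qquad P_z=\begin{bmatrix}0\\I\end{bmatrix},\qquad P_i=\begin{bmatrix}A_i\\D_i\end{bmatrix}\quad(i\in H).$$

For $i\in H$, choose

1. column vectors $\mathbf u_i\in\mathbb F_q^2$ such that the vectors $D_i\mathbf u_i$ are pairwise linearly independent,
2. nonzero row vectors $\mathbf f_i$ with $\mathbf f_i\mathbf u_i=0$, and
3. pairwise linearly independent column vectors $\mathbf g_i\in\mathbb F_q^2$.

Helper $i$ sends the single symbol $\mathbf f_i\mathbf y_i$, and the replacement stores $-\sum_{i\in H}\mathbf g_i\mathbf f_i\mathbf y_i$. In the new state, $A_i$ is replaced by $\mathbf g_i\mathbf f_i$, and the classes are $\{x,z\}$ and $H$.

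**Theorem 5.4.** Let $r\ge3$, $n=r+2$ and $\alpha=2\beta$. Then

(a) $C=2r\beta$, and this is attained by $\beta$ parallel copies of Construction 5.3;

(b) if $r$ is odd, every stationary scheme has $B\le(2r-1)\beta$.

*Proof.* (a) We first check that the vectors can be chosen. By (P1), $2+\operatorname{rank}D_i=\operatorname{rank}[P_x\ P_i]\ge3$, so $D_i\ne0$. Among any three nodes, two lie in the same class. Hence $\operatorname{rank}[P_x\ P_i\ P_j]=4$, and so $\operatorname{rank}[D_i\ D_j]=2$, for distinct $i,j\in H$.

It follows that the matrices $D_i$ of rank one have distinct column spaces. The plane $\mathbb F_q^2$ contains $q+1\ge r$ lines through the origin, so each invertible $D_i$ can be assigned a further, unused line. This gives the $\mathbf u_i$. The same count gives the $\mathbf g_i$.

Before the repair, the vectors $(\mathbf y_i)_{i\in H}$ range freely over $\mathbb F_q^{2r}$ and determine $\mathbf y_x$ and $\mathbf y_z$, and hence the file. The repair does not change them. The new contents are exactly the solutions of the new system $\sum_iP_i\mathbf y_i=0$. The file, of size $2r$, is therefore preserved.

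We next verify the two properties in the new state. Suppose that $P_i\mathbf v_i+P_j\mathbf v_j=0$ for distinct $i,j\in H$. Since $\mathbf g_i$ and $\mathbf g_j$ are independent, the upper block gives $\mathbf f_i\mathbf v_i=\mathbf f_j\mathbf v_j=0$. Thus $\mathbf v_i$ and $\mathbf v_j$ are multiples of $\mathbf u_i$ and $\mathbf u_j$, and the lower block forces both to vanish. Since also $[P_x\ P_z]=I$, property (P2) holds. For $i\in H$, we have

$$\operatorname{rank}[P_x\ P_i]=2+\operatorname{rank}D_i\ge3,\qquad\operatorname{rank}[P_z\ P_i]=2+\operatorname{rank}(\mathbf g_i\mathbf f_i)=3,$$

so (P1) holds as well.

For the converse, note that $\Phi$ is a multiple of $\beta$ whenever $\beta\mid\alpha$. Lemmas 3.1 and 4.2 then give

$$C\le\beta\lfloor nc/\beta\rfloor.\tag{8}$$

Here $nc/\beta=(r+2)(2r-1)/(r+1)=2r+\frac{r-2}{r+1}$, so $C\le2r\beta$.

(b) In a stationary scheme, the helper set of $x$ omits exactly one other node $\pi(x)$. As $n$ is odd and $\pi$ has no fixed point, $\pi$ is not an involution. Hence there are distinct nodes $x$, $y=\pi(x)$ and $z=\pi(y)$. After the history $h=xyz$, we have $\delta_h(z)=\delta_h(y)=0$ and $\delta_h(x)=1$. By Lemma 3.1, $B\le\beta+2\beta(n-3)=(2r-1)\beta$. ∎

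**Example 1.** For $r=3$, Construction 5.3 is a binary code that stores six bits on five nodes of two bits each. A repair downloads one bit from each of three helpers. With fixed helper sets, at most five bits can be stored.

### C. Codes with Locality Three

For the smallest locality at which the conjecture was open, we obtain the exact file size at every length.

**Corollary 5.5.** Let $r=3$ and $n\ge4$. For $\alpha=\beta$, $2\beta$ and $3\beta$, the value of $C/\beta$ is $\lfloor3n/4\rfloor$, $\lfloor5n/4\rfloor$ and $\lfloor3n/2\rfloor$, respectively.

*Proof.* The upper bounds are (8). For the constructions we may take $\beta=1$, and work over one sufficiently large field. Write $n=4m+e$ with $0\le e\le3$.

For $\alpha=1$, Construction 5.1 stores $n-\lceil n/4\rceil$ symbols. For $\alpha=3$, take an $n$-cycle together with $\lfloor n/2\rfloor$ disjoint chords, and store one symbol at both ends of each edge.

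For $\alpha=2$, we must store $5m+e$ symbols. Construction 5.1 does so when $e=0$ or $e=3$. When $e=1$, use $m-1$ groups of size four together with the five-node code of Construction 5.3. When $e=2$, use $m-1$ groups of size four together with the following six-node code.

Split the six nodes into two triples, and place a $[3,2]$ single-parity-check code on each triple. Match the two triples, and let each matched pair store one further common symbol. This code holds $2+2+3=7$ symbols. A node is repaired by downloading one symbol from its partner and one from each of the other members of its triple. ∎

## References

[1] A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, "Network coding for distributed storage systems," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, pp. 4539–4551, 2010.

[2] Y. Wu, "Existence and construction of capacity-achieving network codes for distributed storage," *IEEE J. Sel. Areas Commun.*, vol. 28, no. 2, pp. 277–288, 2010.

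[3] P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, "On the locality of codeword symbols," *IEEE Trans. Inf. Theory*, vol. 58, no. 11, pp. 6925–6934, 2012.

[4] D. S. Papailiopoulos and A. G. Dimakis, "Locally repairable codes," arXiv:1206.3804, 2012.

[5] G. M. Kamath, N. Prakash, V. Lalitha, and P. V. Kumar, "Codes with local regeneration," arXiv:1211.1932, 2012.

[6] A. S. Rawat, O. O. Koyluoglu, N. Silberstein, and S. Vishwanath, "Optimal locally repairable and secure codes for distributed storage systems," arXiv:1210.6954, 2012.

[7] H. D. L. Hollmann, "Storage codes – coding rate and repair locality," arXiv:1301.4300, 2013.

[8] H. D. L. Hollmann, "On the minimum storage overhead of distributed storage codes with a given repair locality," in *Proc. IEEE Int. Symp. Inf. Theory (ISIT)*, 2014.

[9] H. D. L. Hollmann and W. Poh, "Characterizations and construction methods for linear functional-repair storage codes," arXiv:1307.5583, 2013.

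[10] I. Ahmad and C.-C. Wang, "When can helper node selection improve regenerating codes? Part I: Graph-based analysis," arXiv:1604.08231, 2016.

[11] I. Ahmad and C.-C. Wang, "Locally repairable regenerating codes: Node unavailability and the insufficiency of stationary local repair," arXiv:1505.05124, 2015.

[12] I. Tamo, A. Barg, and A. Frolov, "Bounds on the parameters of locally recoverable codes," *IEEE Trans. Inf. Theory*, vol. 62, no. 6, pp. 3070–3083, 2016.

[13] M. Luby, "Repair rate lower bounds for distributed storage," arXiv:2002.07904, 2020.

[14] S. El Rouayheb and K. Ramchandran, "Fractional repetition codes for repair in distributed storage systems," in *Proc. 48th Allerton Conf. Communication, Control, and Computing*, 2010, pp. 1510–1517.

## Appendix: Proof of Theorem 4.4

Fix a helper rule with $\Phi(h)\ge nc$ for every $h$. For $j\ge0$, define

$$\Delta_j=w(j+1)-w(j),\qquad \varepsilon_j=\Delta_j-\Delta_{j+1}.$$

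Both quantities are nonnegative. Let $a=\lfloor\alpha/\beta\rfloor-1$. Since $\beta\le\alpha<r\beta$, we have

$$0\le a\le r-2,\qquad \Delta_0=\dots=\Delta_a=\beta,\qquad \varepsilon_j=0\ \ (j<a),\qquad\varepsilon_a>0.\tag{9}$$

We first find a region in which $\Phi$ is constant.

**Lemma A.1.** There is a history $h_0$ such that $\Phi(h)=nc$ whenever $h$ extends $h_0$ by at most $3n$ failures.

*Proof.* Let $\eta_T$ be the probability that $\Phi(X_1\cdots X_T)\ne nc$. Since $\Phi\ge nc$ everywhere, (4) and (6) show that $\eta_T\to0$. If no history of length $T$ had the stated property, then we would have $\eta_T+\dots+\eta_{T+3n}\ge n^{-3n}$. This is false for large $T$. ∎

The final argument below extends $h_0$ by at most $n$ failures, and the next two lemmas look at most $r+2$ failures further ahead. We may therefore assume that $\Phi=nc$ at every history that occurs from now on.

For a history $h$ and distinct nodes $x,y$, define

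$$\kappa_h(x,y)=\mathbf 1[x\to y]\,\Delta_{\delta_h(y)}+\mathbf 1[y\to x]\,\Delta_{\delta_h(x)}+\sum_{v:\ x\to v,\ y\to v}\varepsilon_{\delta_h(v)},\tag{10}$$

where the arrows are those present after $h$. This expression is symmetric in $x$ and $y$, and all of its terms are nonnegative.

**Lemma A.2.** We have $\kappa_h(x,y)=\beta\cdot\mathbf 1[y\in H(h,x)]$. In particular, $y\in H(h,x)$ if and only if $x\in H(h,y)$, and

$$\sum_{y\ne x}\kappa_h(x,y)=r\beta.\tag{11}$$

*Proof.* The failure of $y$ resets $\delta(y)$ to zero and increases $\delta(v)$ by one whenever $y\to v$. Hence

$$\Phi(hy)-\Phi(h)=-w(\delta_h(y))+\sum_{v:\ y\to v}\Delta_{\delta_h(v)}.\tag{12}$$

Replacing $h$ by $hx$ changes the right side in three ways.

- If $x\to y$, then the first term decreases by $\Delta_{\delta_h(y)}$.
- The term $v=x$ changes from $\mathbf 1[y\to x]\,\Delta_{\delta_h(x)}$ to $\mathbf 1[y\in H(h,x)]\,\Delta_0$.
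- Any other term $v$ decreases by $\varepsilon_{\delta_h(v)}$ if $x\to v$, and is otherwise unchanged.

The total change is $\beta\cdot\mathbf 1[y\in H(h,x)]-\kappa_h(x,y)$. The left side of (12) vanishes at both $h$ and $hx$, so this change is zero. ∎

**Lemma A.3.** Suppose that $h$ ends with the repair of $y$ from the helper set $S$. Then $H(h,z)=(S\cup\{y\})\setminus\{z\}$ for every $z\in S$.

*Proof.* After $h$, the live helpers of $y$ are the members of $S$, and $y$ is not a live helper of any node. Thus $\kappa_h(z,y)\ge\Delta_0>0$, and $y\in H(h,z)$ by Lemma A.2.

If $a=0$, then the term $v=y$ in (10) gives $\kappa_h(z,z')\ge\varepsilon_0>0$ for all $z'\in S\setminus\{z\}$, and we are done.

Let $a\ge1$. Choose distinct nodes $z_1=z,z_2,\dots,z_a$ in $S$, and put

$$g=hz_1\cdots z_a,\qquad U=S\setminus\{z_1,\dots,z_a\}.$$

By (9), $|U|\ge2$. After $g$, the following hold.

- The live helpers of $y$ are the members of $U$, so that $\delta_g(y)=a$.
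- Only $z_1,\dots,z_a$ can have $y$ as a live helper.
- We have $\delta_g(z_i)\le a-i$ for each $i$.

Fix $u\in U$. We compare $\kappa_g(u,u')$ with $\kappa_{gy}(u,u')$ for every $u'\ne u$.

For $u'=y$, we have $\kappa_g(u,y)\ge\Delta_a=\beta$. By Lemma A.2, this entry cannot increase.

Now let $u'\ne y$. The failure of $y$ leaves the arrows between $u$ and $u'$ as they were. Apart from $\delta(y)$, it alters only the values $\delta(z_i)$, and these remain at most $a$. By (9), the first two terms of (10) do not change. The terms of the sum in (10) behave as follows.

- The term $v=y$ changes from $\varepsilon_a\cdot\mathbf 1[u'\in U]$ to zero, because $\varepsilon_0=0$.
- A term $v=z_i$ is zero before the failure. It can be positive afterwards only if $u\to z_i$ and $\delta_{gy}(z_i)=a$. The latter requires $i=1$ and $\delta_g(z_1)=a-1$.
- All other terms are unchanged.

Since $U\setminus\{u\}$ is nonempty, the terms $v=y$ strictly decrease the total $\sum_{u'}\kappa(u,u')$. By (11), this total equals $r\beta$ both before and after the failure, so some term must increase. Therefore $u\to z_1$ and $\delta_g(z_1)=a-1$.

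The first conclusion holds for every $u\in U$, and gives $U\subseteq H(h,z)$. The second says that $z_2,\dots,z_a\in H(h,z)$. Together with $y$, these are all $r$ members of $H(h,z)$. ∎

*Proof of Theorem 4.4.* Starting from $h_0$, fail any node $y$, and let $K$ consist of $y$ and its $r$ helpers. Then fail the other members of $K$ one at a time. By repeated use of Lemma A.3, each of them is repaired from the rest of $K$.

Name the members of $K$ as $v_r,v_{r-1},\dots,v_0$, in the order in which they failed. We now have $\delta(v_j)=j$, and $v_i\to v_j$ whenever $i>j$. By (10), for $i>j$,

$$\kappa(v_i,v_j)\ \ge\ \Delta_j+\sum_{l<j}\varepsilon_l\ =\ \Delta_0\ =\ \beta.$$

These arrows and values of $\delta$ persist as long as no member of $K$ fails. Throughout that time, by Lemma A.2, the rule assigns to each $x\in K$ the helper set $K\setminus\{x\}$. By the symmetry in the same lemma, no node outside $K$ is assigned a helper in $K$.

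If some node lies outside $K$, repeat the procedure starting with that node. This produces a second set of size $r+1$, disjoint from $K$ and with the same properties. Continuing in this way, we fail every node exactly once and arrive at the required partition.

Finally, suppose that $(r+1)\nmid n$. Then no such partition exists, so every helper rule has a history with $\Phi(h)<nc$. By (6) and Lemma 3.1, $C\le nc-\frac1{r+1}$. ∎
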